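\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\A}{\mathcal A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{A short solution of the Hilbert-Galton board}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ayyer and Ramassamy expressed the stationary distribution of the Hilbert-Galton board as a sum over triangular arrays. We give a short proof of their theorem, together with its refinement to the enriched chain on arrays. For the generating function, the master equation becomes a first-order recursion which stops after $n$ steps, where $n$ is the number of bins, and their weights are the coefficients of the resulting product. We also recover the stationary distribution and the spectrum of the finite-ball projection.
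\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The Hilbert-Galton board is a Markov chain on configurations of balls in $n$ bins, introduced by Ayyer and Ramassamy~\cite{AR}. Bin number $j$ receives a new ball at rate $x_j$. At rate $x_0$ the whole row moves one step to the right, so that the last bin is lost and an empty bin takes the first place. The main theorem of~\cite{AR} writes each stationary probability of this chain $Z^{(n)}$ as a sum of explicit weights of triangular arrays (Theorem~\ref{thm:board}). The weights themselves form the stationary distribution of a chain $X^{(n)}$ on arrays, the \emph{enriched Hilbert-Galton board} (Theorem~\ref{thm:enriched}).

Two proofs are given in~\cite{AR}, and we know of no others. Both begin by establishing positive recurrence through a bound on a return time. The first then builds a bi-infinite stationary process from Poisson point processes, couples it with the chain, and finds its law by conditioning on the shift times and evaluating a multiple integral. The second starts from the formula for the weights. It shows by induction, using a multiple binomial summation, that they add up to $1$, checks the master equation of $X^{(n)}$ in two cases, and takes a limit to allow vanishing rates.

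Our proof needs none of these steps. In terms of the generating function $F$ of a probability measure, the master equation reads
\[
F(z)=\phi(z)\,F(\sigma z),
\]
where $1/\phi$ is an affine function and $\sigma$ shifts the variables. After $n$ shifts all the variables equal $1$, so the only solution is a product of $n$ geometric series. Its coefficients are the weights of Ayyer and Ramassamy. This one computation finds the formula and gives its normalization, its stationarity and its uniqueness. Positive recurrence is then a consequence rather than a prerequisite.

The technique is classical. Iterating an equation of this shape is the standard way to find the stationary law of a branching process with immigration; see Heathcote~\cite{Hea} and Quine~\cite{Qui}, and Resing~\cite{Res} for its use in polling systems. Generating function equations for chains in which whole populations are moved at once appear in the work of Reuveni, Eliazar and Yechiali~\cite{REY} and of Fiems, Mandjes and Patch~\cite{FMP}. The chain on arrays, and the observation that $n$ shifts erase the initial state, are taken from~\cite{AR}. Our contribution is to notice that this observation makes the classical iteration finite, and that the product so obtained expands term by term into the known weights.

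Ayyer and Ramassamy also studied the \emph{$n$-ball projection} $Y^{(n)}$, a finite chain related to the infinite-bin model of Foss and Konstantopoulos~\cite{FK}. We include brief proofs of their formulas for its stationary distribution (Theorem~\ref{thm:projection}) and its spectrum (Theorem~\ref{thm:spectrum}). The first is deduced from Theorem~\ref{thm:board} as in~\cite{AR}. For the second, we replace their induction on block matrices by an explicit basis in which the generator is triangular.

\subsection*{Organization of the paper}
Section~\ref{sec:results} contains the definitions and the statements. The main theorem and its enriched version are proved in Section~\ref{sec:board}. Section~\ref{sec:projection}, on which the main theorem does not depend, deals with the $n$-ball projection. Theorem numbers in citations of~\cite{AR} refer to the arXiv version.

\section{Statement and discussion of the results}
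\label{sec:results}

\subsection{The board and its enrichment}

Throughout, $n\geq1$, $x_0>0$ and $x_1,\ldots,x_n\geq0$. We write $y_k=x_0+\cdots+x_k$ and use the convention $0^0=1$. The Hilbert-Galton board $Z^{(n)}$ is the continuous-time chain on $\Z_{\geq0}^n$ which applies the map $U_j$ at rate $x_j$ for $0\leq j\leq n$, where
\[
U_0(c)=(0,c_1,\ldots,c_{n-1}),\qquad U_j(c)=c+e_j\quad(1\leq j\leq n),
\]
and $e_j$ is the $j$th unit vector.

\begin{defn}
Let $\A_n$ be the set of triangular arrays $A=(A_{i,j})_{1\leq j\leq i\leq n}$ of nonnegative integers. The row, column and diagonal sums of $A$ are
\[
h_i(A)=\sum_{j=1}^iA_{i,j},\qquad
v_j(A)=\sum_{i=j}^nA_{i,j},\qquad
d_k(A)=\sum_{j=1}^kA_{n-k+j,j},
\]
and its \emph{weight} is
\begin{equation}
\label{eq:weight}
w_x(A)=x_0^n\prod_{k=1}^n\binom{d_k(A)}{A_{n-k+1,1},\ldots,A_{n,k}}\frac{x_k^{v_k(A)}}{y_k^{d_k(A)+1}}.
\end{equation}
We set $p_n(A)=(h_1(A),\ldots,h_n(A))$ and $H_n(c)=p_n^{-1}(c)$.
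\end{defn}

The same definitions apply to arrays of any size $\ell\leq n$, with $\ell$ in place of $n$. For $\ell=0$ there is only the empty array, of weight $1$. The main theorem is the following.

\begin{thm}[{\cite[Theorem 2.2]{AR}}]
\label{thm:board}
Suppose that $x_1>0$. Then $Z^{(n)}$ is irreducible and positive recurrent. For every $1\leq\ell\leq n$, the stationary probability that the first $\ell$ bins hold $c_1,\ldots,c_\ell$ balls is
\begin{equation}
\label{eq:board}
\pi_{Z^{(n)}}(c_1,\ldots,c_\ell)=\sum_{A\in H_\ell(c_1,\ldots,c_\ell)}w_x(A).
\end{equation}
In particular, the case $\ell=n$ gives the whole stationary distribution.
\end{thm}

The enriched board $X^{(n)}$ is the chain on $\A_n$ which applies the map $V_j$ at rate $x_j$ for $0\leq j\leq n$. For $j\geq1$, the map $V_j$ adds $1$ to the entry $A_{j,j}$. The map $V_0$ discards the last row and moves the other entries one row down:
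\[
V_0(A)_{i,j}=
\begin{cases}
A_{i-1,j}&\text{if $j<i$},\\
0&\text{if $j=i$}.
\end{cases}
\]

\begin{thm}[{\cite[Theorem 2.3]{AR}}]
\label{thm:enriched}
Suppose that all the $x_j$ are positive. Then $X^{(n)}$ is irreducible and positive recurrent, with stationary distribution $w_x$. Moreover, $p_n(X^{(n)})$ is a Markov chain with the law of $Z^{(n)}$.
\end{thm}

A measure $\mu$ on $\A_n$ solves the \emph{master equation} of $X^{(n)}$ if
\begin{equation}
\label{eq:master}
y_n\,\mu=\sum_{j=0}^nx_j\,\mu\circ V_j^{-1},
\end{equation}
where $\mu\circ V_j^{-1}$ is the image of $\mu$ under $V_j$. Both theorems will follow from the next result, in which any of $x_1,\ldots,x_n$ may vanish.

\begin{prop}
\label{prop:product}
The weights $w_x$ form a probability measure on $\A_n$, and it is the only one which solves~\eqref{eq:master}. Its generating function is
\begin{equation}
\label{eq:product}
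\sum_{A\in\A_n}w_x(A)\prod_{1\leq j\leq i\leq n}z_{i,j}^{A_{i,j}}
=\prod_{k=1}^n\frac{x_0}{y_k-\sum_{j=1}^kx_j\,z_{n-k+j,j}}
\end{equation}
for all $z_{i,j}\in[0,1]$.
\end{prop}

Setting $z_{i,j}=z_i$ in~\eqref{eq:product} gives the generating function of $\pi_{Z^{(n)}}$.

\begin{ex}
For $n=2$, the generating function of $\pi_{Z^{(2)}}$ is
\[
\frac{x_0}{y_1-x_1z_2}\cdot\frac{x_0}{y_2-x_1z_1-x_2z_2}.
\]
The coefficient of $z_1z_2$ is
\[
\pi_{Z^{(2)}}(1,1)=\frac{x_0^2x_1^2}{y_1^2y_2^2}+\frac{2x_0^2x_1x_2}{y_1y_2^3}.
\]
These two terms are the weights of the two arrays in $H_2(1,1)$, whose second rows are $(1,0)$ and $(0,1)$.
\end{ex}

\subsection{The finite-ball projection}

Let $C_n$ be the set of compositions of $n$, that is, of tuples $c=(c_1,\ldots,c_\ell)$ of positive integers with sum $n$. The map $T_0$ inserts a new first part equal to $1$, and for $1\leq j<\ell$ the map $T_j$ adds $1$ to $c_j$. In both cases the last part is then decreased by $1$, and dropped if it becomes $0$. For $j\geq\ell$ we set $T_j(c)=c$. The chain $Y^{(n)}$ applies $T_j$ at rate $x_j$ for $0\leq j\leq n$; the rate $x_n$ has no effect, since $T_n$ is the identity.

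\begin{thm}[{\cite[Theorem 2.4]{AR}}]
\label{thm:projection}
Suppose that $x_1>0$. Then $Y^{(n)}$ is irreducible, and for $c=(\gamma_1+1,\ldots,\gamma_\ell+1)\in C_n$,
\begin{align*}
\pi_{Y^{(n)}}(c)
&=\sum_{A\in H_{\ell-1}(\gamma_1,\ldots,\gamma_{\ell-1})}w_x(A)
-\sum_{s=0}^{\gamma_\ell-1}\ \sum_{A\in H_\ell(\gamma_1,\ldots,\gamma_{\ell-1},s)}w_x(A)\\
&=\sum_{s=\gamma_\ell}^{\infty}\ \sum_{A\in H_\ell(\gamma_1,\ldots,\gamma_{\ell-1},s)}w_x(A).
\end{align*}
\end{thm}

\begin{thm}[{\cite[Theorem 2.11]{AR}}]
\label{thm:spectrum}
The generator of $Y^{(n)}$ has characteristic polynomial
\[
t\prod_{\ell=1}^{n-1}(t+y_\ell)^{\binom{n-1}{\ell}}.
\]
\end{thm}

\section{The board $Z^{(n)}$ and the enriched board $X^{(n)}$}
\label{sec:board}

We first solve the master equation of $X^{(n)}$, and then pass to row sums.

\subsection{Solving the master equation}

\begin{proof}[Proof of Proposition~\ref{prop:product}]
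Let $z=(z_{i,j})_{1\leq j\leq i\leq n}$ range over the arrays with entries in $[0,1]$, let $\one$ be the array of ones, and write $z^A=\prod z_{i,j}^{A_{i,j}}$. Define $\sigma z$ by $(\sigma z)_{i,j}=z_{i+1,j}$, with the convention that $z_{i,j}=1$ for $i>n$. Then
\[
z^{V_0(A)}=(\sigma z)^A,\qquad z^{V_j(A)}=z_{j,j}\,z^A\quad(j\geq1),\qquad \sigma^nz=\one.
\]
A finite measure is determined by its generating function. Hence a probability measure $\mu$, with generating function $F(z)=\sum_A\mu(A)z^A$, solves~\eqref{eq:master} if and only if
\[
y_nF(z)=x_0F(\sigma z)+\sum_{j=1}^nx_jz_{j,j}F(z),
\]
that is,
\begin{equation}
\label{eq:recursion}
F(z)=\phi(z)F(\sigma z),\qquad\text{where}\quad
\phi(z)=\frac{x_0}{x_0+\sum_{j=1}^nx_j(1-z_{j,j})}.
\end{equation}
Iterating $n$ times shows that a solution of~\eqref{eq:recursion} with $F(\one)=1$ must equal
\[
G(z):=\phi(z)\,\phi(\sigma z)\cdots\phi(\sigma^{n-1}z).
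\]
Conversely, since $\phi(\one)=1$, we have $G(\one)=1$ and
\[
\phi(z)G(\sigma z)=G(z)\phi(\sigma^nz)=G(z).
\]
So it only remains to see that $G$ is the generating function of $w_x$.

Let $1\leq k\leq n$. The $(j,j)$ entry of $\sigma^{n-k}z$ is $z_{n-k+j,j}$, which equals $1$ for $j>k$. The geometric series and the multinomial theorem therefore give
\begin{align*}
\phi(\sigma^{n-k}z)&=\frac{x_0}{y_k-\sum_{j=1}^kx_jz_{n-k+j,j}}\\
&=\sum_{a\in\Z_{\geq0}^k}\binom{|a|}{a_1,\ldots,a_k}\frac{x_0}{y_k^{|a|+1}}\prod_{j=1}^k(x_jz_{n-k+j,j})^{a_j},
\end{align*}
where $|a|=a_1+\cdots+a_k$. The series has nonnegative terms, and converges because $x_1+\cdots+x_k<y_k$. It involves only the variables on the $k$th diagonal. Thus $z^A$ arises exactly once in the product over $k$, by choosing $a=(A_{n-k+1,1},\ldots,A_{n,k})$ in the $k$th factor. There $|a|=d_k(A)$, and the total power of $x_j$ over all the factors is $v_j(A)$ for $j\geq1$. So the coefficient of $z^A$ in $G$ is~\eqref{eq:weight}.
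\end{proof}

\subsection{Projection to the board}

The only fact about Markov chains that we need is the following textbook one~\cite[Theorems 2.7.1, 3.5.2 and 3.5.3]{Nor}. If an irreducible chain on a countable set has bounded total jump rates, and a probability measure solves its master equation, then the chain is positive recurrent and that measure is its unique stationary distribution.

\begin{proof}[Proof of Theorems~\ref{thm:board} and~\ref{thm:enriched}]
Any array $A$ can be reached from any other array in $n$ rounds. In round $k$, apply $V_0$ once, and then apply $V_j$ exactly $A_{n-k+j,j}$ times for each $1\leq j\leq k$. The $n$ shifts remove the initial entries, and what is placed at $(j,j)$ in round $k$ ends up at $(n-k+j,j)$. So $X^{(n)}$ is irreducible when all the rates are positive. By Proposition~\ref{prop:product}, it is then positive recurrent with stationary distribution $w_x$.

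From the definitions, $p_n\circ V_j=U_j\circ p_n$ for $0\leq j\leq n$. Hence, whatever the rates, $p_n(X^{(n)})$ is the chain $Z^{(n)}$. This proves Theorem~\ref{thm:enriched}.

Now assume only that $x_0,x_1>0$. Given $c\in\Z_{\geq0}^n$, let $A$ have first column $c$ and zeros elsewhere. The path to $A$ described above uses only $V_0$ and $V_1$, and $p_n(A)=c$, so $Z^{(n)}$ is irreducible. Taking images under $p_n$ in~\eqref{eq:master} shows that the probability measure $w_x\circ p_n^{-1}$ solves the master equation of $Z^{(n)}$. This gives positive recurrence, and~\eqref{eq:board} for $\ell=n$. Finally, the first $\ell$ bins of $Z^{(n)}$ evolve as $Z^{(\ell)}$, because they are not affected by $U_j$ for $j>\ell$. Their stationary law is thus $\pi_{Z^{(\ell)}}$, which is~\eqref{eq:board} in general.
\end{proof}

\section{The $n$-ball projection $Y^{(n)}$}
\label{sec:projection}

\subsection{Stationary distribution}

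Following~\cite{AR}, define $g:\Z_{\geq0}^n\to C_n$ by adding one ball to every bin and keeping the $n$ leftmost balls. This map is onto, and
\begin{equation}
\label{eq:intertwine}
g\circ U_j=T_j\circ g\qquad(0\leq j\leq n).
\end{equation}
Indeed, suppose that $g(b)$ has $\ell$ parts. If $j\geq\ell$, applying $U_j$ to $b$ leaves the $n$ leftmost balls as they were. If $j<\ell$, it inserts one ball to the left of the $n$th ball, in a new first bin when $j=0$, and the former $n$th ball is no longer kept.

For a tuple $\gamma=(\gamma_1,\ldots,\gamma_\ell)$ of nonnegative integers with $0\leq\ell\leq n$, let $[\gamma]$ be the set of those $b\in\Z_{\geq0}^n$ which begin with $\gamma$. If $c=(\gamma_1+1,\ldots,\gamma_\ell+1)\in C_n$, then $g(b)=c$ means that $b_i=\gamma_i$ for $i<\ell$ and $b_\ell\geq\gamma_\ell$. In other words,
\begin{equation}
\label{eq:fibre}
\begin{split}
g^{-1}(c)&=[\gamma_1,\ldots,\gamma_{\ell-1}]\setminus\bigsqcup_{s<\gamma_\ell}[\gamma_1,\ldots,\gamma_{\ell-1},s]\\
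&=\bigsqcup_{s\geq\gamma_\ell}[\gamma_1,\ldots,\gamma_{\ell-1},s].
\end{split}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:projection}]
By~\eqref{eq:intertwine}, $g(Z^{(n)})$ is the chain $Y^{(n)}$. Since $g$ is onto, $Y^{(n)}$ is irreducible, and $\pi_{Y^{(n)}}(c)=\pi_{Z^{(n)}}(g^{-1}(c))$. Applying~\eqref{eq:board} to the two expressions in~\eqref{eq:fibre} gives the two formulas.
\end{proof}

\subsection{Spectrum}

The sets $[\gamma]$ also provide a basis in which the generator is triangular.

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
For $\gamma\in\Z_{\geq0}^\ell$, put $\|\gamma\|=\ell+\gamma_1+\cdots+\gamma_\ell$. If $\|\gamma\|\leq n-1$, let $f_\gamma$ be the indicator function of the compositions of $n$ which begin with $(\gamma_1+1,\ldots,\gamma_\ell+1)$. Such compositions have more than $\ell$ parts, so $f_\gamma\circ g$ is the indicator function of $[\gamma]$. There are $\binom{n-1}{\ell}$ tuples of length $\ell$ with $\|\gamma\|\leq n-1$, hence $2^{n-1}=\#C_n$ in all. By the first line of~\eqref{eq:fibre}, the $f_\gamma$ span the functions on $C_n$. They therefore form a basis.

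The generator acts on functions by $Lf=\sum_{j=0}^nx_j(f\circ T_j-f)$, and it kills $f_\emptyset=1$. Let $\gamma$ have length $\ell\geq1$. The preimage of $[\gamma]$ under $U_j$ is
\[
U_j^{-1}[\gamma]=
\begin{cases}
[\gamma_2,\ldots,\gamma_\ell]&\text{if $j=0$ and $\gamma_1=0$},\\
[\gamma-e_j]&\text{if $1\leq j\leq\ell$ and $\gamma_j>0$},\\
[\gamma]&\text{if $j>\ell$},
\end{cases}
\]
and it is empty in the remaining cases. By~\eqref{eq:intertwine} and the surjectivity of $g$, it follows that $Lf_\gamma+y_\ell f_\gamma$ is a linear combination of functions $f_\beta$ with $\|\beta\|=\|\gamma\|-1$. When the basis is ordered by increasing $\|\gamma\|$, the matrix of $L$ is thus triangular. Its diagonal consists of one $0$ and of $\binom{n-1}{\ell}$ entries $-y_\ell$ for each $1\leq\ell\leq n-1$.
\end{proof}

\begin{rem}
The $f_\gamma$ with $\|\gamma\|<m$ span the functions of the $m$ leftmost balls. This flag of invariant subspaces is dual to the sequence of quotients used in~\cite[Section 4.3]{AR}, where the rightmost ball is erased at each step of the induction.
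\end{rem}

\end{document}
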